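\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Power}{\mathrm{Power}}

\begin{document}

\title{Nonasymptotic false discovery rate control for the peaks of a Gaussian random field, and the sharp detection boundary on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
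\maketitle

\begin{abstract}
We construct a peak detection procedure whose False Discovery Rate (FDR) is at most the nominal level, with no asymptotic approximation. It reports disjoint balls, each of which is claimed to contain a local maximum of the unknown signal. The bound holds for every $C^2$ signal and every nondegenerate smooth Gaussian noise on a compact manifold of dimension $d$. A variant needs no knowledge of the covariance if $d+2$ replicates are available. On the sphere, we obtain the same guarantee for point sources of arbitrary number, brightness and spacing. We then show that the procedure is minimax optimal at high frequency. With $N$ peaks among $n$ resolution cells, it finds almost all of them once their standardized strength exceeds $\sqrt{2\log(n/N)}$ by a diverging amount. If the strength falls short of this value by a diverging amount, no procedure has nontrivial worst-case power.

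\begin{itemize}
\item \textbf{Keywords and Phrases:} Gaussian random fields; Local maxima; Kac--Rice formula; False discovery rate; Mexican needlets; Minimax detection.
\item \textbf{AMS Classification:} 60G15; 60G60; 62C20; 62J15; 62M40
\end{itemize}
\end{abstract}

\section{Introduction}

In astronomy and neuroimaging, a noisy map is often summarized by a list of its significant local maxima. The user of such a list wants to know what fraction of its entries are spurious. Chumbley et al.\ \cite{CWFF} called the corresponding error rate the topological FDR. The main rigorous approach to it is the STEM algorithm \cite{SGA,CS}, which applies the Benjamini--Hochberg (BH) procedure \cite{BH} to the heights of the local maxima. Cheng, Cammarota, Fantaye, Marinucci and Schwartzman \cite{CCFMS} carried STEM to the sphere, in order to detect point sources in Cosmic Microwave Background (CMB) maps.

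The guarantees in these papers are limit theorems for stationary or isotropic noise and increasingly strong peaks. In \cite{CCFMS}, the sources are separated and their signal-to-noise ratio grows like a power of the frequency. A real catalogue has a fixed resolution, and many of its entries are close to the detection limit. Green and Taylor \cite{GT} recently treated peaks that need not be detected with high probability. They control per-comparison error rates as the curvature of the signal diverges, and they leave the FDR aside. Other approaches rest on simultaneous confidence statements, about local extrema \cite{DS} or about the null region \cite{PGVW}. We know of no test of local maxima with a proved FDR bound at a fixed resolution, or for unrestricted signals, and of no lower bound showing how faint a detectable peak can be.

This paper supplies both. Theorem \ref{thm:fdr} gives $\FDR\le\alpha$ for every signal. It assumes no stationarity, no decay of correlations, and no condition on the shape, size or separation of the peaks. Theorem \ref{thm:unknown} removes the need to know the covariance. Theorems \ref{thm:peaks} and \ref{thm:sources} determine the detection boundary on the sphere, for peaks of a general signal and for point sources.

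The first difficulty is that the law of a false peak depends on the unknown gradient and Hessian of the signal. We give each local maximum a score that uses its observed Hessian as well as its height. The key estimate, Proposition \ref{prop:main}, says that the expected number of false peaks with score below $s$ is at most $s$, whatever the signal. Conditioning the Kac--Rice formula on all but one Gaussian coordinate is an idea of Taylor, Loftus and Tibshirani \cite{TLT}, who used it to test a global null at the global maximum. Their pivot is a ratio of two integrals. We do not form the ratio, so that the unknown Hessian integrates out, and we remove the unknown gradient by bounding a Gaussian density by its maximum.

The second difficulty is dependence. Even for finitely many correlated Gaussian statistics, BH need not control the FDR \cite{Lei}. We start from a reshaped step-up rule, in the sense of \cite{BY,BR}, and enlarge it by adapting the conditional calibration of Fithian and Lei \cite{FL} to a random set of critical points. Our detection boundary has the same form as the one found by Abraham, Castillo and Roquain \cite{ACR} for independent sequences. For peaks, the lower bound also requires a signal with many places where a peak could hide, but with few local maxima.

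Section \ref{S:model} describes the model and Section \ref{S:scheme} the testing scheme. Section \ref{S:fdr} proves FDR control, and Section \ref{S:power} treats power and optimality. Two technical proofs are given in the appendices.

\section{The model}\label{S:model}

\subsection{Signal plus noise model}

Let $M$ be a compact smooth Riemannian manifold of dimension $d$, possibly with boundary. We write $|x-y|$ for the geodesic distance and $B(x,\delta)$ for an open ball. We observe
\[
Y(x)=\mu(x)+Z(x),\qquad x\in M,
\]
where $\mu\in C^2(M)$ is unknown and $Z$ is a centred Gaussian field with $C^2$ paths. The covariance of $Z$ is known, except in Section \ref{S:unknown}.

Fix an open search region $D\subset M$ of volume $|D|>0$ and a tolerance $\rho>0$. At every point of $\overline D$, the tolerance must be smaller than the injectivity radius and the distance to $\partial M$. The number of resolution cells is
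\[
n=|D|\rho^{-d}.
\]
We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\subsection{Point sources and filtering}\label{S:sources}

On $\mathbb S^2$, put $\lambda_\ell=\ell(\ell+1)$ and let
$p_t(x,\xi)=\sum_\ell\frac{2\ell+1}{4\pi}e^{-t\lambda_\ell}P_\ell(\langle x,\xi\rangle)$
be the heat kernel. The raw map is
\begin{equation}\label{eq:raw}
\int p_t(\cdot,\xi)\,\nu(d\xi)+X ,
\end{equation}
where $\nu$ is any finite nonnegative measure and $X$ is a centred, possibly generalized, Gaussian field. The points of the support of $\nu$ are the sources. The model of \cite{CCFMS} is the case of finitely many sources and isotropic $X$.

Let $\tau=t+\varepsilon^2$. We obtain $Y$ by multiplying the component of degree $\ell$ of \eqref{eq:raw} by
\[
Q(\tau\lambda_\ell)\,e^{-\varepsilon^2\lambda_\ell}.
\]
Here $Q$ is a polynomial of odd degree with $Q(0)=0$ and $Q\ge0$ on $[0,\infty)$. The choice $Q(x)=x$, $\varepsilon=B^{-j}$ is the Mexican needlet of Geller and Mayeli \cite{GM}; in \cite{CCFMS} it is written with $\ell^2$ in place of $\lambda_\ell$. The filtered signal is
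\[
\mu(x)=\int\Psi(|x-\xi|)\,\nu(d\xi),\qquad
\Psi(\theta)=\sum_\ell\frac{2\ell+1}{4\pi}Q(\tau\lambda_\ell)e^{-\tau\lambda_\ell}P_\ell(\cos\theta).
\]
Each source leaks over the whole sphere. The following lemma, proved in Appendix \ref{A:sign}, shows that the leakage has a sign.

\begin{lemma}\label{lem:sign}
There is a constant $\kappa_Q$ such that $\Psi(\theta)\le0$ whenever $\tau\le1/2$ and $\kappa_Q\sqrt\tau\le\theta\le\pi$. For $Q(x)=x$ one can take $\kappa_Q=\sqrt6$.
\end{lemma}

\section{The multiple testing scheme}\label{S:scheme}

\subsection{Error and power definitions}

A \emph{catalogue} is a family of balls $B(x,\delta)$ with $x\in D$ and $\delta\le\rho$, whose centres are more than $2\rho$ apart. A \emph{procedure} is a measurable, possibly randomized, map from the data to catalogues. We consider three problems, in which a ball $B=B(x,\delta)$ is called true under the following conditions.
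\begin{itemize}
\item \emph{Peak detection}: $\max_{\overline B}\mu>\max_{\partial B}\mu$. In particular, $B$ contains a local maximum of $\mu$.
\item \emph{Signal detection}: $\mu(x)>0$.
\item \emph{Source detection}: $B$ contains a source.
\end{itemize}
The balls are disjoint, so no peak or source is counted twice. If $R$ balls are reported and $V$ of them are false, then $\FDR=\E[V/(R\vee1)]$. Given target locations $\xi_1,\dots,\xi_N$, we follow \cite{CCFMS} and set
\[
\Power=\frac1N\sum_{k=1}^N\PP\big(B(\xi_k,\rho)\text{ contains a reported centre}\big).
\]

\subsection{Contrasts and scores}

A \emph{contrast} at $x$ is one of the linear functionals
\[
L_xf=\frac{f(x)}{\sqrt{\Var Z(x)}},\qquad
L_{x,y}f=\frac{f(x)-f(y)}{\sqrt{\Var(Z(x)-Z(y))}}.
\]
The \emph{height test} uses the single radius $\rho$ and the family $\mathcal L(x,\rho)=\{L_x\}$. The \emph{peak test} uses the radii $\delta\in\{\rho,\rho/2,\dots,2^{-I}\rho\}$, for any chosen integer $I\ge0$, and the families $\mathcal L(x,\delta)=\{L_{x,y}:|x-y|=\delta\}$.

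\begin{condition}\label{C:nd}
For every $x\in\overline D$, each contrast $L$ used at $x$ is well defined, and the Gaussian vector $(LZ,\nabla Z(x))$ is nondegenerate.
\end{condition}

Fix a contrast $L$ at $x$, and work in an orthonormal frame at $x$. Put
\[
U=LZ-\E[LZ\mid\nabla Z(x)],\qquad
h=\frac{\Cov(Z(\cdot),U)}{\Var U},\qquad
\Sigma=\Cov(\nabla Z(x)\mid LZ).
\]
Then $h\in C^2(M)$, $Lh=1$ and $\nabla h(x)=0$. If $\nabla f(x)=0$, every function on the line
\[
f_v=f+(v-Lf)h,\qquad v\in\mathbb R,
\]
has a critical point at $x$ and satisfies $Lf_v=v$. Let $\det_+$ denote the determinant on positive definite matrices, and zero on other symmetric matrices. Define
\[
w(v)=w(v;x,L,f)=\frac{|D|}{(2\pi)^{d/2}\sqrt{\det\Sigma}}\;\phi(v)\,{\det}_+\big(-\nabla^2f_v(x)\big).
\]
For a Borel function $G:C^2(M)\to[0,1]$, set
\begin{equation}\label{eq:score}
q_G(x,L,f)=\int_{Lf}^\infty G(f_v)\,w(v)\,dv\quad\text{if }Lf>0,
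\end{equation}
and $q_G=\infty$ otherwise. The \emph{score} $q(x,L,f)$ is the case $G\equiv1$. Small scores are significant.

\begin{remark}\textbf{[A closed form.]}
Let $Z$ be isotropic on $D=\mathbb S^2$, with unit variance and $\Cov\nabla Z=\Lambda\,\mathrm{Id}$. Let $T=f(x)>0$, and let $e_1,e_2>0$ be the eigenvalues of $-\nabla^2f(x)/\Lambda$. For the height contrast we have $\nabla^2h(x)=-\Lambda\,\mathrm{Id}$, so
\[
q=2\Lambda\Big\{(e_1+e_2-T)\phi(T)+\big[1+(e_1-T)(e_2-T)\big]\Phi(-T)\Big\}.
\]
\end{remark}

\subsection{The algorithm}

Write the nominal level as $\alpha=\alpha_0+\alpha_1$, with $\alpha_0>0$ and $\alpha_1\ge0$. For $i\ge0$ put
\[
k_i=2^{-i}n,\qquad s_i=\frac{\alpha_0k_i}{(i+1)(i+2)}.
\]
Steps 1 and 2 are defined for every $f\in C^2(M)$. Steps 3 and 4 are applied to the data.

\begin{alg}\label{alg}\hfill
\begin{enumerate}
\item \emph{Candidate peaks.} Let $\mathcal T(f)$ be the set of $x\in D$ such that $x$ is the unique maximizer of $f$ on $\overline B(x,2\rho)$ and $\nabla^2f(x)\prec0$. For $x\in\mathcal T(f)$ put $q(x,f)=\sup_{L\in\mathcal L(x,\rho)}q(x,L,f)$.
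\item \emph{Pilot threshold.} Let $s(f)$ be the largest $s_i$ such that at least $k_i$ candidates have $q(x,f)<s_i$, and let $s(f)=0$ if there is none. Put
\[
R_0(f)=1\vee\#\{x\in\mathcal T(f):q(x,f)<s(f)\}.
\]
\item \emph{Calibration.} A contrast $L$ at $x\in\mathcal T(Y)$ is \emph{certified} if
\[
q(x,L,Y)<s(Y)\qquad\text{or}\qquad q_{1/R_0}(x,L,Y)<\alpha_1 .
\]
A radius $\delta$ \emph{passes} at $x$ if every contrast in $\mathcal L(x,\delta)$ is certified.
\item \emph{Catalogue.} For each candidate $x$ at which $\rho$ passes, report $B(x,\delta)$, where $\delta$ is the smallest radius that passes together with all larger ones.
\end{enumerate}
\end{alg}

Candidates are more than $2\rho$ apart, so the output is a catalogue. Candidates persist under small $C^2$ perturbations, and $q$ is upper semicontinuous. Hence $s$ and $R_0$ are lower semicontinuous, and $q_{1/R_0}$ is upper semicontinuous by Fatou's lemma. The algorithm is therefore measurable.

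\section{FDR control}\label{S:fdr}

\subsection{Known covariance}

We need only the upper bound in the weighted Kac--Rice formula \cite[Chapter 6]{AW}. We include its proof because our weights are not continuous.

\begin{lemma}\label{lem:kr}
Under Condition \ref{C:nd}, for every Borel $F:D\times C^2(M)\to[0,\infty]$,
\[
\E\sum_xF(x,Y)\le\int_D\E\big[F(x,Y)\,|\det\nabla^2Y(x)|\ \big|\ \nabla Y(x)=0\big]\,p_{\nabla Y(x)}(0)\,dx .
\]
The sum is over the nondegenerate critical points of $Y$ in $D$, and the conditional law is given by Gaussian regression.
\end{lemma}

\begin{proof}
The right side does not depend on the coordinates, so we may work in a chart. First let $F$ be bounded and continuous, and zero for $x$ outside a compact subset of the chart. Let $B_\eta$ be the ball of radius $\eta$ about $0$ in $\mathbb R^d$. The inverse function theorem gives
\[
\sum_xF(x,Y)\le\liminf_{\eta\to0}\frac1{|B_\eta|}\int F(x,Y)\,|\det\nabla^2Y(x)|\,\one\{\nabla Y(x)\in B_\eta\}\,dx .
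\]
Take expectations and use Fatou's lemma. By Gaussian regression and dominated convergence, $\E[F|\det\nabla^2Y(x)|\mid\nabla Y(x)=g]\,p_{\nabla Y(x)}(g)$ is continuous in $(x,g)$. This proves the claim for such $F$. Locally in $x$, the two sides are integrals of $F$ against finite Borel measures on a metric space. The inequality extends to open sets by monotone convergence, and then to Borel sets by outer regularity.
\end{proof}

A \emph{null selection} is a Borel set $D_0\subset D$ with a Borel choice of contrasts $L^x$ at $x\in D_0$, such that $L^x\mu\le0$. It may depend on $\mu$.

\begin{proposition}\label{prop:main}
Assume Condition \ref{C:nd}. For every $\mu\in C^2(M)$, every null selection, every $G$ as in \eqref{eq:score} and every $s\ge0$,
\[
\E\sum_{x\in\mathcal T(Y)\cap D_0}G(Y)\,\one\{q_G(x,L^x,Y)\le s\}\le s\,\frac{|D_0|}{|D|}.
\]
\end{proposition}

\begin{proof}
Fix $x\in D_0$ and write $L=L^x$. Regression on $(LY,\nabla Y(x))$ gives
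\[
Y=W+(LY)h+\sum_{i=1}^d\nabla_iY(x)\,h_i .
\]
Here the $h_i$ are deterministic, $W=W^x$ is independent of $(LY,\nabla Y(x))$, and $LW=0$, $\nabla W(x)=0$. So, given $LY=v$ and $\nabla Y(x)=0$, the field has the law of $W_v=W+vh$.

The density of $LY$ at $v>0$ is $\phi(v-L\mu)\le\phi(v)$. Given $LY$, the gradient is Gaussian with covariance $\Sigma$. Whatever its mean, its density is at most $(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$. Lemma \ref{lem:kr} therefore gives, for every Borel $F\ge0$,
\begin{equation}\label{eq:line}
\E\sum_{x\in\mathcal T(Y)\cap D_0}F(x,Y)\one\{L^xY>0\}
\le\frac1{|D|}\int_{D_0}\E\int_0^\infty F(x,W^x_v)\,w(v;x,L^x,W^x)\,dv\,dx .
\end{equation}
Take $F=G\,\one\{q_G\le s\}$. For fixed $x$ and $W$, let $\pi$ be the finite measure $G(W_v)w(v)\,dv$ on $(0,\infty)$. All the $W_v$ lie on the same line, so $q_G(x,L,W_v)=\pi([v,\infty))$. The inner integral in \eqref{eq:line} is thus
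\[
\pi\big\{v>0:\pi([v,\infty))\le s\big\}\le s .
\]
This holds for every value of $W$, so the unknown law of $W$ plays no role.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:fdr}
Under Condition \ref{C:nd}, Algorithm \ref{alg} satisfies
\[
\FDR\le\alpha
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] peak detection by the peak test, for every $\mu\in C^2(M)$;
\item[(ii)] signal detection by the height test, for every $\mu\in C^2(M)$;
\item[(iii)] source detection by the height test, for every finite measure $\nu\ge0$, provided that $\tau\le1/2$ and $\rho\ge\kappa_Q\sqrt\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find a null selection with the following property: if a reported ball with centre $x$ is false, then $x\in D_0$ and $L^x$ is certified.

In case (ii), take $D_0=\{x\in D:\mu(x)\le0\}$ and $L^x=L_x$. The same choice works in case (iii), since $\mu(x)\le0$ when $B(x,\rho)$ contains no source, by Lemma \ref{lem:sign}.

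In case (i), call one of the $I+1$ radii \emph{bad} at $x$ if $\max_{|y-x|=\delta}\mu(y)\ge\mu(x)$. Let $D_0$ be the set of points that have a bad radius, and let $\delta(x)$ be the largest bad radius. Choose measurably a maximizer $y(x)$ of $\mu$ on the compact set $\partial B(x,\delta(x))$, and put $L^x=L_{x,y(x)}$. Then $L^x\mu\le0$. If a reported ball $B(x,\delta)$ is false, then $\delta$ is bad, so $\delta(x)\ge\delta$. By Step 4 the radius $\delta(x)$ passed, and so $L^x$ is certified.

Every candidate with $q(x,Y)<s(Y)$ is reported. Hence $R\vee1\ge R_0(Y)$, and $R\ge k_i$ when $s(Y)=s_i$. It follows that
\[
\frac V{R\vee1}\le\sum_{x\in\mathcal T(Y)\cap D_0}
\bigg[\sum_{i\ge0}\frac{\one\{q(x,L^x,Y)<s_i\}}{k_i}
+\frac{\one\{q_{1/R_0}(x,L^x,Y)<\alpha_1\}}{R_0(Y)}\bigg].
\]
Apply Proposition \ref{prop:main} with $G=1$ and with $G=1/R_0$. The expectation is at most $\sum_is_i/k_i+\alpha_1=\alpha_0+\alpha_1$.
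\end{proof}

\begin{remark}\textbf{[Localization.]}
In case (i), both the centres and the radii are chosen from the data. The reported balls are thus confidence regions for peak locations, and the expected proportion that fail to cover a peak is at most $\alpha$. In case (iii) with $t=O(B^{-2j})$, the tolerance can be of order $B^{-j}$, whereas \cite{CCFMS} requires $\rho B^j\to\infty$.
\end{remark}

\subsection{Unknown covariance}\label{S:unknown}

Suppose that we observe $Y$ together with independent copies $Z_1,\dots,Z_m$ of $Z$, where $m\ge d+1$. A sample of $m+1$ independent fields with a common mean and covariance reduces to this form by an orthogonal transformation, with the mean multiplied by $\sqrt{m+1}$.

For a contrast $L$ at $x$, put $\hat\sigma^2=m^{-1}\sum_i(LZ_i)^2$. Let $p$ be the probability that a Student variable with $m$ degrees of freedom exceeds $Lf/\hat\sigma$. Let $\hat\Sigma$ be the residual sum-of-squares matrix in the regression, without intercept, of the $\nabla Z_i(x)$ on the $LZ_i$. Neither $p$ nor $\hat\Sigma$ depends on the normalization of $L$. Define
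\[
\hat q(x,L,f)=\frac{c_m|D|\det(-\nabla^2f(x))}{(2\pi)^{d/2}\sqrt{\det\hat\Sigma}}\;p\,(1-\log p)^2,
\qquad c_m=\frac{2^{d/2}\Gamma(m/2)}{\Gamma((m-d)/2)},
\]
with $\hat q=\infty$ if $Lf\le0$, $\hat\sigma=0$ or $\hat\Sigma$ is singular. The function $g(p)=p^{-1}(1-\log p)^{-2}$ has integral one on $(0,1)$; it plays the role of a calibrator, as in \cite{VW}.

\begin{theorem}\label{thm:unknown}
Run Algorithm \ref{alg} with $\hat q$ in place of $q$ and with $\alpha_1=0$. Then all the conclusions of Theorem \ref{thm:fdr} hold, for every covariance that satisfies Condition \ref{C:nd}.
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{thm:fdr}, it suffices to establish Proposition \ref{prop:main} for $\hat q$ and $G=1$. Apply \eqref{eq:line} conditionally on the $Z_i$, with $F=\one\{\hat q\le s\}$. The event $\hat q\le s$ bounds the determinant in $w$, so
\[
F(x,W_v)\,w(v)\le s\,\frac{\sqrt{\det\hat\Sigma}}{c_m\sqrt{\det\Sigma}}\;g(p)\,\phi(v),
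\]
where $p$ is now the Student tail at $v/\hat\sigma$. The matrix $\hat\Sigma$ is Wishart with scale $\Sigma$ and $m-1$ degrees of freedom, and it is independent of $\hat\sigma$. By Bartlett's decomposition, the fraction has mean one. If $v$ is an independent standard normal variable, then $p$ is uniform. Hence $\E\int_0^\infty g(p)\phi(v)\,dv\le1$, which gives the bound.
\end{proof}

\section{Power and optimality}\label{S:power}

\subsection{The high-frequency setting}

From now on $D=M=\mathbb S^2$, $\varepsilon=B^{-j}\to0$ and $\rho=\kappa\varepsilon$. The numbers $\kappa,\alpha_0,\alpha_1$ are fixed.

\begin{condition}\label{C:spec}
The field $Z=Z_\varepsilon$ is isotropic with unit variance, and its angular power spectrum satisfies $c_\ell\le C_0\,\varepsilon^2(1+\varepsilon\ell)^{-12}$.
\end{condition}

The number of targets $N=N_j\ge1$ is any sequence with $N/n\to0$. It is not known to the algorithm. Put
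\[
u=\sqrt{2\log(n/N)}\to\infty .
\]
\emph{We measure distances and derivatives in units of $\varepsilon$}, so that the sphere has radius $1/\varepsilon$ and the tolerance is $\kappa$. This changes neither $n$ nor the scores. The positive constants $c,C$ do not depend on $j$, and all estimates are for large $j$. Let $\HH$ be the Cameron--Martin space of $Z$. Let $r(\delta)$ be the correlation at distance $\delta$, extended as an even function, and put $\sigma(\delta)^2=2-2r(\delta)$.

\begin{lemma}\label{lem:noise}
Assume Condition \ref{C:spec}.
\begin{enumerate}
\item[(a)] $Z$ has $C^3$ paths, and $\E\|Z\|^2_{C^2(B)}\le C\,\E\|Z\|_{H^4(B)}^2\le C$ for every ball $B$ of radius $4\kappa$.
\item[(b)] If the points $x_i$ are at least $\kappa$ apart, then $\sum_i\|g\|^2_{C^2(B(x_i,4\kappa))}\le C\|g\|_\HH^2$ for all $g\in\HH$.
\item[(c)] There is $\kappa_0=\kappa_0(C_0)>0$ such that $-C\le r''\le-c$ on $[-6\kappa_0,6\kappa_0]$.
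\item[(d)] Let $x\in\mathcal T(f)$, with $\|\nabla^2f(x)\|\le H$ and $H\ge1$. Let either $L=L_{x,y}$ and $\delta=|x-y|\le\kappa_0$, or $L=L_x$ and $\delta=1$. Then $(LZ,\nabla Z(x))$ is nondegenerate, and $Lf\ge T>0$ implies
\[
q(x,L,f)\le Cn\,\delta^{-3}H^2e^{-T^2/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The rescaled spheres have uniformly bounded geometry. So the embedding $H^4(B)\subset C^2(B)$ has bounded norm, and
\[
\|g\|_{H^4}^2\le C\varepsilon^{-2}\sum_{\ell}(1+\varepsilon\ell)^8\|g_\ell\|^2 ,
\]
where $\|g_\ell\|$ is the $L^2$ norm on the unit sphere of the component of degree $\ell$. Condition \ref{C:spec} gives $\E\|Z\|_{H^4}^2\le C\varepsilon^{-2}$, and isotropy gives the bound in (a). Also $Z\in H^s$ for all $s<5$, so $Z\in C^3$. Since $\|g\|_\HH^2=\sum\|g_\ell\|^2/c_\ell$, we have $\|g\|_{H^4}\le C\|g\|_\HH$. The balls in (b) have bounded overlap, and (b) follows.

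For (c), write $r(\delta)=\sum\pi_\ell P_\ell(\cos\varepsilon\delta)$, where the weights $\pi_\ell=(2\ell+1)c_\ell/4\pi$ sum to one. For small $c$, the indices $\ell\le c/\varepsilon$ have total weight at most $1/2$. Hence $-r''(0)=\frac12\sum\pi_\ell\varepsilon^2\lambda_\ell\asymp1$. Bernstein's inequality gives $|r'''|\le\sum\pi_\ell(\varepsilon\ell)^3\le C$. This proves (c), and shows that $\sigma(\delta)\asymp\delta$ for $\delta\le6\kappa_0$.

For (d), note that $Z(x)$ is independent of $\nabla Z(x)$. So
\[
\Var U\ge\Cov(U,Z(x))^2=\Cov(LZ,Z(x))^2\ge c\delta^2 .
\]
Thus $\det\Sigma=\Var U\cdot\det\Cov\nabla Z(x)\ge c\delta^2$ and $\|h\|_\HH=(\Var U)^{-1/2}\le C/\delta$. By (b), $w(v)\le Cn\delta^{-1}\big(H+(v-Lf)/\delta\big)^2\phi(v)$ for $v\ge Lf$. Integrating gives (d).
\end{proof}

\begin{lemma}\label{lem:pilot}
Fix $\eta\in(0,1]$. For large $j$ the following holds for every $f$. If at least $\eta N$ candidates have $q(x,f)\le Nu^{-5}$, then $s(f)>Nu^{-5}$.
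\end{lemma}

\begin{proof}
Choose $i$ with $\eta N/2<k_i\le\eta N$. Then $i\le Cu^2$, so $s_i\ge cNu^{-4}>Nu^{-5}$. At least $k_i$ candidates have scores below $s_i$, and hence $s(f)\ge s_i$.
\end{proof}

The next lemma is the common step in our two lower bounds.

\begin{lemma}\label{lem:list}
Let $S$ be a finite set of points more than $4\kappa$ apart. For $x\in S$, let $g_x$ have norm $A$ in the Cameron--Martin space of a centred Gaussian field $X$. Let $\Xi$ be a uniformly random subset of $S$ of size $N'\le|S|/2$, independent of $X$. Apply any procedure to $\mu_0+\sum_{x\in\Xi}g_x+X$, where $\mu_0$ is fixed. Let $\mathcal N$ be the number of points of $\Xi$ within $2\kappa$ of a reported centre. If $0<J\le u^C|S|N/n$, then
\[
\E\big[\mathcal N\,\one\{R\le J\}\big]\le N'\,\Phi\big(A-u+o(1)\big).
\]
Moreover, at any signal for which no catalogue has more than $J/u$ true balls, $\PP(R>J)\le\FDR/(1-1/u)$.
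\end{lemma}

\begin{proof}
Let $E_x$ be the event that $R\le J$ and $x$ is within $2\kappa$ of a reported centre. At most $J$ of these events occur. Order $\Xi$ at random and condition on all its points but the first. The first point $x$ is then uniform on a set of at least $|S|/2$ points.

Let $\PP_x$ and $\PP_0$ be the laws of the data with and without the term $g_x$. By the Cameron--Martin theorem and the Neyman--Pearson lemma,
\[
\PP_x(E_x)\le\Phi\big(A+\Phi^{-1}(\PP_0(E_x))\big).
\]
The right side is increasing and concave in $\PP_0(E_x)$. The average of $\PP_0(E_x)$ over $x$ is at most $2J/|S|\le2u^Ce^{-u^2/2}$, and $\Phi^{-1}(2u^Ce^{-u^2/2})=-u+o(1)$. Jensen's inequality gives the first claim. The second holds because $V/R\ge1-1/u$ when $R>J$.
\end{proof}

\subsection{Peaks of a general signal}

\begin{definition}
A point $\xi$ is a \emph{$K$-regular peak of strength $a$} of $\mu$ if
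\begin{align}
&\mu(\xi)-\mu(y)\ge a\,\sigma(\kappa)&&\text{for }|y-\xi|=\kappa,\label{P1}\\
&\mu(\xi)-\mu(y)\ge a\,|y-\xi|^2/K&&\text{for }K/a\le|y-\xi|\le3\kappa,\label{P2}\\
&|\nabla\mu|\le Ka,\quad\|\nabla^2\mu\|\le Ka^2&&\text{on }B(\xi,3\kappa).\label{P3}
\end{align}
The class $\mathcal F(N,a)$ consists of all $\mu\in C^3$ with targets $\xi_1,\dots,\xi_N$, at least $3\kappa$ apart, such that each $\xi_k$ is a $K$-regular peak of some strength $a_k\ge a$.
\end{definition}

By \eqref{P1}, the strength measures the drop from the peak to the tolerance circle, in standard deviations. The other two requirements hold, with a fixed $K$, for all large multiples of any profile with a unique nondegenerate maximum. Away from the targets the signal is arbitrary.

\begin{theorem}\label{thm:peaks}
Assume Condition \ref{C:spec}, fix $\kappa\le\kappa_0$ and $K$, and consider peak detection.
\begin{enumerate}
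\item[(i)] If $a-u\to+\infty$, the peak test satisfies $\inf_{\mathcal F(N,a)}\Power\to1$. For each $k$, with probability tending to one uniformly, the ball reported near $\xi_k$ has radius at most
\[
\max\big\{2^{-I}\kappa,\ C(u+\sqrt{\log a_k})/a_k\big\}.
\]
\item[(ii)] If $a-u\to+\infty$ and $m\ge u^3$, the procedure of Theorem \ref{thm:unknown} also satisfies $\inf_{\mathcal F(N,a)}\Power\to1$.
\item[(iii)] If $a-u\to-\infty$ and $K\ge K_0(C_0,\kappa)$, then every procedure satisfies
\[
\inf_{\mathcal F(N,a)}\Power\le\sup_{\mathcal F(N,a)}\FDR+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\omega=\min\{(a-u)^{1/2},u^{1/4}\}\to\infty$ and $B_k=\overline B(\xi_k,3\kappa)$. By Lemma \ref{lem:noise}(a), the event $E_k=\{\|Z\|_{C^2(B_k)}\le\omega\}$ has probability $1-O(\omega^{-2})$. Let $\delta_k=2K\omega/a_k\to0$. On $E_k$, \eqref{P2} gives
\begin{equation}\label{eq:drop}
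Y(\xi_k)-Y(y)\ge\frac{a_k}{2K}|y-\xi_k|^2\qquad\text{for }\delta_k\le|y-\xi_k|\le3\kappa .
\end{equation}
So any maximizer $x_k$ of $Y$ on $B_k$ is within $\delta_k$ of $\xi_k$. Almost surely the maximizer is unique, since the increments of $Y$ on $B_k$ have positive variance \cite[Lemma 2.6]{KP}. Almost surely it is nondegenerate, since $\nabla Y$ is $C^2$ and has a bounded density \cite[Proposition 6.5]{AW}. Thus $x_k\in\mathcal T(Y)$.

A point $y$ with $|y-x_k|=\kappa$ is within $\delta_k$ of $\partial B(\xi_k,\kappa)$. By \eqref{P1} and \eqref{P3},
\[
Y(x_k)-Y(y)\ge Y(\xi_k)-Y(y)\ge a_k\sigma(\kappa)-Ka_k\delta_k-2\omega .
\]
So every contrast in $\mathcal L(x_k,\kappa)$ is at least $T=a_k-C\omega\ge\max\{u+3,\,2a_k/3\}$. Lemma \ref{lem:noise}(d), with $H=Ca_k^2$, gives
\[
q(x_k,Y)\le CnT^4e^{-T^2/2}\le CNu^4e^{-3u}\le Nu^{-5}.
\]
By Markov's inequality, at least half of the $E_k$ occur with probability $1-O(\omega^{-2})$. The corresponding $x_k$ are distinct, so $s(Y)>Nu^{-5}$ by Lemma \ref{lem:pilot}, and all of them are reported.

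For the radius, let $C'(u+\sqrt{\log a_k})/a_k\le\delta\le\kappa$, with $C'$ a large constant. Then $\delta\ge2\delta_k$. By \eqref{eq:drop}, every contrast in $\mathcal L(x_k,\delta)$ is at least $ca_k\delta\ge4(u+\sqrt{\log a_k})$. Its score is at most $Cna_k^7e^{-8u^2}a_k^{-8}\le Nu^{-5}$. So all such radii pass.

(ii) The sample covariance operator of the $Z_i$ on $H^4(B_k)$ has mean squared Hilbert--Schmidt error $O(1/m)$, by Lemma \ref{lem:noise}(a) and the equivalence of Gaussian moments. Add to $E_k$ the requirement that this error is at most $\omega/\sqrt m$. We still have $\PP(E_k)=1-O(\omega^{-2})$. On $E_k$, uniformly over $\mathcal L(x_k,\kappa)$, we have $\det(\hat\Sigma/m)\ge c$ and
\[
LY/\hat\sigma\ge T':=T(1-C\omega/\sqrt m)\ge\max\{u+2,\,a_k/2\}.
\]
The Student tail at $T'$ is the normalized measure of a cap of $\mathbb S^m$ whose base has radius $(1+T'^2/m)^{-1/2}$. It is therefore at most $(1+T'^2/m)^{-m/2}$. Since $c_m=m-2$ when $d=2$, we obtain
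\[
\hat q\le Cn\,T'^8(1+T'^2/m)^{-m/2}.
\]
The right side decreases for $T'\ge u$. At $T'=u+2$, the bounds $\log(1+x)\ge x-x^2/2$ and $m\ge u^3$ show that it is at most $CNu^8e^{-u}\le Nu^{-5}$. We conclude as in (i).

Part (iii) is proved in Appendix \ref{A:lower}.
\end{proof}

\subsection{Point sources}

We return to Section \ref{S:sources}, with $t=\varepsilon^2$ and $\kappa=\sqrt2\,\kappa_Q$, so that Theorem \ref{thm:fdr}(iii) applies. The monopole of the raw map is discarded. Let $X$ be isotropic with positive spectrum $C_\ell\sim G_0\ell^{-\gamma}$, where $G_0>0$ and $\gamma\ge0$. Let $Q$ vanish at zero to order at least $\gamma/4$, and normalize $Y$ to have unit noise variance. Then
\[
c_\ell\asymp\varepsilon^2(\varepsilon\ell)^{-\gamma}Q(x_\ell)^2e^{-x_\ell},\qquad x_\ell=\tau\lambda_\ell,\quad\ell\ge1,
\]
so Condition \ref{C:spec} holds.

The \emph{brightness} of a source is the norm of its contribution to \eqref{eq:raw} in the Cameron--Martin space of $X$. This is the signal-to-noise ratio of the matched filter. A source of brightness $A$ has height $\beta A$ in $Y$, where $\beta\le1$ is given by
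\begin{equation}\label{eq:beta}
\beta^2=\frac{\big(\sum(2\ell+1)Q(x_\ell)e^{-x_\ell}\big)^2}
{\sum(2\ell+1)Q(x_\ell)^2e^{-x_\ell}C_\ell\ \sum(2\ell+1)e^{-x_\ell}/C_\ell},
\end{equation}
with sums over $\ell\ge1$. Let $\mathcal S(N,A)$ be the class of configurations of $N$ sources $\xi_k$ with brightnesses $A_k\ge A$ and mutual distances at least $\log\max_kA_k$.

\begin{theorem}\label{thm:sources}
Fix $b\in\mathbb R$ and $\alpha_1>0$, and consider source detection.
\begin{enumerate}
\item[(i)] If $\beta A\ge u+b$, the height test satisfies $\inf_{\mathcal S(N,A)}\Power\ge\Phi(b)-o(1)$.
\item[(ii)] Suppose in addition that $N\to\infty$, and fix $\eta_0>0$. With probability tending to one, uniformly over $\mathcal S(N,A)$, every candidate with score at most $(1-\eta_0)\alpha_1\Phi(b)N$ is reported.
\item[(iii)] If $A=u+b$, every procedure based on the raw map satisfies
\[
\inf_{\mathcal S(N,A)}\Power\le\Phi(b)+\sup_{\mathcal S(N,A)}\FDR+o(1).
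\]
\item[(iv)] If $C_\ell\propto1/\lambda_\ell$ and $Q(x)=x$, then $\beta=1$. For every $\gamma$, the polynomial $Q$ can be chosen so that $\lim\beta$ is arbitrarily close to one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $a_k=\beta A_k$, $\psi_j=\Psi/\Psi(0)$ and $B_k=\overline B(\xi_k,3\kappa)$. Then $\mu=\sum_ka_k\psi_j(|\cdot-\xi_k|)$. By the Mehler--Heine formula and dominated convergence,
\[
\psi_j(\delta)\to\psi(\delta)=\frac{\int_0^\infty Q(x)e^{-x}J_0\big(\delta\sqrt{x/2}\big)\,dx}{\int_0^\infty Q(x)e^{-x}\,dx},
\]
where $J_0$ is the Bessel function. The third derivatives of $\psi_j$ are bounded, so the convergence holds locally in $C^2$. Since $Q\ge0$, we have $\psi''(0)<0$ and $\psi(\delta)<1$ for $\delta>0$.

On a compact manifold without boundary, each derivative of the heat kernel obeys a Gaussian upper bound at the parabolic scale \cite{Gr}. In our units, $\psi_j(|\cdot-\xi|)$ and its first two derivatives are thus bounded by $Ce^{-c|\cdot-\xi|^2}$. By the separation assumption, the sources other than $\xi_k$ contribute $o(1)$ in $C^2(B_k)$.

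Fix a small $\eta>0$ and let
\[
E_k=\big\{\|Z\|_{C^2(B_k)}\le u^{1/4},\ Z(\xi_k)\ge-b+3\eta\big\}.
\]
Suppose that $E_k$ occurs and that $f=Y+g$ with $\|g\|_{C^2(B_k)}\le\eta$. Then $f/a_k$ is within $o(1)$ of $\psi(|\cdot-\xi_k|)$ in $C^2(B_k)$. So $f$ has a candidate $x_k$ at distance $o(1)$ from $\xi_k$, with $\|\nabla^2f(x_k)\|\le Ca_k$ and $f(x_k)\ge f(\xi_k)\ge a_k-b+\eta\ge u+\eta$. Lemma \ref{lem:noise}(d) gives
\begin{equation}\label{eq:src}
q(x_k,f)\le CNu^2e^{-\eta u}\le Nu^{-5}.
\end{equation}

Take $g=0$. If $N\le e^{\eta u/2}$, this score is below $\alpha_1$, and $x_k$ is reported because $R_0\ge1$. Otherwise $N$ is large. Lemma \ref{lem:noise}(b), applied to $r(|\cdot-\xi_k|)$, gives $\sum_lr(|\xi_l-\xi_k|)^2\le C$. The covariance of two indicators of jointly Gaussian variables is at most the absolute value of their correlation. So the fraction of $k$ with $Z(\xi_k)\ge-b+3\eta$ has variance $O(N^{-1/2})$. Together with Markov's inequality for the $C^2$ bounds, this shows that
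\begin{equation}\label{eq:lln}
\frac1N\sum_k\one_{E_k}\to\Phi(b-3\eta)\quad\text{in probability whenever }N\to\infty .
\end{equation}
By Lemma \ref{lem:pilot}, with probability tending to one $x_k$ is reported for every $k$ such that $E_k$ occurs. In both cases the power is at least $\Phi(b-3\eta)-o(1)$. Let $\eta\to0$.

(ii) If $\|g\|_\HH\le N^{1/4}$, then by Lemma \ref{lem:noise}(b) at most $C\eta^{-2}\sqrt N$ indices have $\|g\|_{C^2(B_k)}>\eta$. By \eqref{eq:src}, \eqref{eq:lln} and Lemma \ref{lem:pilot}, with probability tending to one,
\[
R_0(Y+g)\ge\big(\Phi(b-3\eta)-\eta\big)N\qquad\text{for all such }g .
\]
For the height contrast, $\|h\|_\HH=1$ and $-\nabla^2h(x)\succ0$. At a candidate of height $T>0$, the determinant in $w(T+z)$ is therefore a quadratic polynomial in $z\ge0$ with positive coefficients. So $w(T+z)$ is $z^2e^{-z^2/2}$ times a decreasing function, and its normalized version is stochastically smaller than the $\chi_3$ law. Splitting \eqref{eq:score} at $z=N^{1/4}$ gives, for all such candidates at once,
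\[
q_{1/R_0}\le q\,\bigg[\frac1{(\Phi(b-3\eta)-\eta)N}+\PP(\chi_3>N^{1/4})\bigg].
\]
The second term is $o(1/N)$. Taking $\eta$ small proves (ii).

(iii) Choose a set $S$ of at least $cn/(\log A)^2$ points more than $\log A$ apart. Put sources of brightness $A$ on a uniformly random subset of size $N$. No catalogue has more than $N$ true balls. Both parts of Lemma \ref{lem:list} apply with $J=uN$, and they bound the average power as claimed.

(iv) The first statement is the equality case of the Cauchy--Schwarz inequality in \eqref{eq:beta}. In general, Riemann sums show that $\lim\beta$ is the cosine of the angle between $Q$ and $x^{\gamma/2}$ in $L^2(x^{-\gamma/2}e^{-x}dx)$. Fix an integer $k\ge\max(1,\gamma/4)$. The measure $x^{2k-\gamma/2}e^{-x}dx$ has an exponential moment, so polynomials are dense in its $L^4$ space. Let the polynomial $Q_1$ approximate $x^{\gamma/4-k/2}$ in that space. Then $x^kQ_1^2$ approximates $x^{\gamma/2}$ in $L^2(x^{-\gamma/2}e^{-x}dx)$. Adding a small positive multiple of a higher odd power of $x$ gives the required $Q$.
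\end{proof}

\begin{remark}\textbf{[The detection limit.]}
For the scale-invariant spectrum $C_\ell\propto1/\lambda_\ell$, parts (i) and (iii) give the same power curve $\Phi(b)$, up to the allowed FDR. For the other spectra we obtain the sharp leading constant: for any $\eta>0$, a suitable $Q$ gives power tending to one at brightness $(1+\eta)u$, while nontrivial power is impossible at $(1-\eta)u$. We do not claim the curve $\Phi(b)$ in that generality. Note that $u=O(\sqrt j)$, whereas the signal-to-noise ratio in \cite{CCFMS} is exponential in $j$.
\end{remark}

\begin{remark}\textbf{[Comparison with the BH threshold.]}
For strong sparse sources, the asymptotic BH threshold of \cite{CCFMS} admits about $\alpha N/(1-\alpha)$ false peaks on average. Scores are on the same scale, by Proposition \ref{prop:main}. Part (ii) shows that our cutoff is then at least $(1-o(1))\alpha_1N$, and $\alpha_1$ may be taken close to $\alpha$. Thus Step 3 recovers the logarithmic factor lost by the pilot threshold.
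\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:sign}}\label{A:sign}

For $0<\theta<\pi$, the Mehler--Dirichlet formula reads
\[
P_\ell(\cos\theta)=\frac{\sqrt2}\pi\int_\theta^\pi\frac{\sin((\ell+\frac12)\varphi)}{\sqrt{\cos\theta-\cos\varphi}}\,d\varphi .
\]
So $\Psi(\theta)$ is an integral over $[\theta,\pi]$, against a positive kernel, of
\[
\Theta(\varphi)=\sum_{\ell\ge0}(\ell+\tfrac12)\,Q(\tau\lambda_\ell)e^{-\tau\lambda_\ell}\sin\big((\ell+\tfrac12)\varphi\big).
\]
It suffices to show that $\Theta\le0$ there; the case $\theta=\pi$ follows by continuity. Poisson summation gives
\[
\sum_{\ell\ge0}(\ell+\tfrac12)e^{-\tau(\ell+\frac12)^2}\sin\big((\ell+\tfrac12)\varphi\big)
=\frac{\sqrt\pi}{4\tau^{3/2}}\sum_{k\in\mathbb Z}(-1)^k(\varphi+2\pi k)e^{-(\varphi+2\pi k)^2/4\tau}.
\]
Apply $Q(-\tau\partial_\varphi^2-\tau/4)$ to both sides, and use $\lambda_\ell=(\ell+\frac12)^2-\frac14$. With $v=\varphi/\sqrt{2\tau}$, define the odd function
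\[
g(\varphi)=-Q\big(-\tfrac12\partial_v^2-\tfrac\tau4\big)\big[ve^{-v^2/2}\big].
\]
Then $-\Theta(\varphi)$ is a positive multiple of
\begin{equation}\label{eq:alt}
g(\varphi)+\sum_{k\ge1}(-1)^{k-1}\big[g(2\pi k-\varphi)-g(2\pi k+\varphi)\big].
\end{equation}
If $g$ is decreasing and convex on $[\pi,\infty)$, the brackets are nonnegative and decrease in $k$. Then \eqref{eq:alt} is at least $g(\varphi)$.

Since $Q$ has odd degree, $e^{v^2/2}g$ is a polynomial in $v$ with a positive leading coefficient independent of $\tau$. Its other coefficients are bounded for $\tau\le1/2$. So there is $v_0>0$ such that $g$ is nonnegative, decreasing and convex for $v\ge v_0$. The lemma follows with $\kappa_Q=2v_0$.

For $Q(x)=x$ we have $g=\frac12(H_3+\frac\tau2H_1)(v)e^{-v^2/2}$, where the $H_k$ are the probabilists' Hermite polynomials. This is nonnegative for $v\ge\sqrt3$, that is, for $\varphi\ge\sqrt{6\tau}$. It is decreasing and convex for $v\ge3$, because all zeros of $H_2,\dots,H_5$ are smaller than $3$. As $\pi/\sqrt{2\tau}>3$, we can take $\kappa_Q=\sqrt6$. \qed

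\section{Proof of Theorem \ref{thm:peaks}(iii)}\label{A:lower}

We build a background that increases along every meridian. It consists of ridges shaped like staircases, and a perturbation of norm $a+O(1)$ turns the edge of any step into a peak.

The classes $\mathcal F(N,a)$ shrink as $a$ grows, so we may assume $a\ge u/2$. Put $A=a+C_1$, where the constant $C_1$ is chosen in Step 3, and write $\sigma=\sigma(\kappa)$. The other constants do not depend on $C_1$.

\medskip\noindent\emph{Step 1: the background.}
Let $(\theta,\varphi)$ be spherical coordinates and put $z=\theta/\varepsilon$, $y=\varphi/\varepsilon$. The rescaled metric is $dz^2+\sin^2\theta\,dy^2$. Choose $\Pi\in[20\kappa,40\kappa]$ such that $2\pi/(\varepsilon\Pi)$ is an integer. Let $S$ be the set of points with $z\in20\kappa\mathbb Z$, $y\in\Pi\mathbb Z$ and $\theta\in[\pi/3,2\pi/3]$. These points are more than $4\kappa$ apart, and $|S|\ge cn$.

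Let $\chi(\theta)$ be a smooth cutoff, equal to one on $[\pi/4,3\pi/4]$ and zero near the poles. Let $\zeta$ be smooth and nonincreasing, equal to one on $(-\infty,-1]$ and zero on $[0,\infty)$. For large constants $A_1,A_2$, chosen in this order, put
\[
\mu_0=F(z)-A_2A\,\chi(\theta)\sin^2(\pi y/\Pi).
\]
Within $5\kappa$ of each row $z=z_0$ of $S$, we prescribe
\[
F'(z)=2+A_1A\,\zeta\big(A(z-z_0)\big).
\]
Elsewhere we take $F$ smooth, constant near the poles, and steep enough that
\begin{equation}\label{eq:slope}
\partial_z\mu_0\ge2\quad\text{outside the two polar caps of radius one}.
\end{equation}

For $x\in S$, let $x'$ be the point obtained by increasing $z$ by $\kappa$, and put $h_x=\Cov(Z(\cdot),L_{x,x'}Z)$. Then $\|h_x\|_\HH=1$ and $\langle h_x,g\rangle_\HH=L_{x,x'}g$. For $\Xi\subset S$ let $g_\Xi=A\sum_{x\in\Xi}h_x$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:noise}(b),
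$\|g_\Xi\|_\HH^2=A\sum_{x\in\Xi}L_{x,x'}g_\Xi\le CA|\Xi|^{1/2}\|g_\Xi\|_\HH$. Hence
\begin{equation}\label{eq:norm}
\|g_\Xi\|_\HH^2\le CA^2|\Xi| .
\end{equation}

\medskip\noindent\emph{Step 2: one perturbation creates a peak.}
Centre the coordinates at $x\in S$, and consider $f=\mu_0+Ah_x$ on the square $|z|,|y|\le5\kappa$. We have
\[
h_x(z,0)=\frac{r(z)-r(z-\kappa)}\sigma,\qquad h_x(0,0)-h_x(\kappa,0)=\sigma .
\]
By Lemma \ref{lem:noise}(c), $-C\le\partial_zh_x(z,0)\le-c$. Write $f_0(z)=f(z,0)$. For large $A_1$,
\[
f_0'\ge2A\sigma/\kappa\ \text{ on }[-5\kappa,-1/A],\qquad
f_0'\le-cA\ \text{ on }[0,5\kappa],\qquad|f_0'|\le CA .
\]
So $f_0$ has its maximum at some $z_*\in[-1/A,0]$. Since $f_0(0)-f_0(\kappa)=A\sigma-2\kappa$, these bounds give
\begin{equation}\label{eq:ridge}
f_0(z_*)-f_0(z_*\pm\kappa)\ge A\sigma-C,\qquad
f_0(z_*)-f_0(z)\ge cA\big(|z-z_*|-1/A\big)_+ .
\end{equation}
The function $h_x$ is even in $y$ and has bounded second derivatives. Also $\sin^2(\pi y/\Pi)\ge(2y/\Pi)^2$ on the square. So, for any prescribed $A_3\ge1$, we can choose $A_2$ such that
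\begin{equation}\label{eq:trans}
f(z,y)\le f_0(z)-A_3Ay^2 .
\end{equation}

Let $\xi_x=(z_*,0)$. The ball $\overline B(\xi_x,3\kappa)$ lies in the square. The distance $\delta$ from $\xi_x$ to $(z,y)$ satisfies $(z-z_*)^2\le\delta^2\le(z-z_*)^2+y^2$.

If $\delta=\kappa$, then $\kappa-y^2/\kappa\le|z-z_*|\le\kappa$, so $f_0(z)\le\max_\pm f_0(z_*\pm\kappa)+CAy^2$. For large $A_3$, \eqref{eq:ridge} and \eqref{eq:trans} give
\[
f(\xi_x)-f(z,y)\ge A\sigma-C .
\]
If $4/A\le\delta\le3\kappa$, then $|y|\ge\delta/2$ or $|z-z_*|\ge\delta/2$. In both cases \eqref{eq:ridge} and \eqref{eq:trans} give
\[
f(\xi_x)-f(z,y)\ge cA\delta^2 .
\]
Finally, $|\nabla f|\le CA$ and $\|\nabla^2f\|\le CA^2$ on the square.

\medskip\noindent\emph{Step 3: many perturbations.}
Put $\mu_\Xi=\mu_0+g_\Xi$, which is $C^3$. Call $x\in\Xi$ \emph{good} if $g_{\Xi\setminus\{x\}}$ has $C^2$ norm at most one on $B(x,4\kappa)$. Adding such a function changes $f(\xi_x)-f(z,y)$ by at most $\delta$. By Step 2, there are constants $C_1$ and $K_0$ such that, for every good $x$, the point $\xi_x$ is a $K_0$-regular peak of $\mu_\Xi$ of strength $A-C_1=a$.

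Now let $\Xi$ be a uniformly random subset of $S$ of size $2N$. Condition on all its points but one, and use \eqref{eq:norm} and Lemma \ref{lem:noise}(b). The remaining point fails to be good with probability at most $CA^2N/|S|\le Cu^2e^{-u^2/2}\to0$. So the event $\Omega$ that at least $N$ points are good has probability tending to one. On $\Omega$, take $N$ of the corresponding $\xi_x$ as targets. Then $\mu_\Xi$ belongs to $\mathcal F(N,a)$.

\medskip\noindent\emph{Step 4: conclusion.}
A true ball contains a critical point of $\mu_\Xi$. By \eqref{eq:slope}, this point either lies in a polar cap or satisfies $|\nabla g_\Xi|\ge2$. By Lemma \ref{lem:noise}(b) and \eqref{eq:norm}, no catalogue has more than $CA^2N$ true balls.

Apply Lemma \ref{lem:list} with $N'=2N$ and $J=CuA^2N$. A reported centre within $\kappa$ of $\xi_x$ is within $2\kappa$ of $x$. Averaging over $\Xi$ therefore gives
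\begin{align*}
\PP(\Omega)\inf_{\mathcal F(N,a)}\Power
&\le\PP(\Omega,\ R>J)+\frac1N\E\big[\mathcal N\,\one\{R\le J\}\big]\\
&\le\frac{\sup_{\mathcal F(N,a)}\FDR}{1-1/u}+2\,\Phi\big(A-u+o(1)\big).
\end{align*}
Since $A-u\to-\infty$ and $\PP(\Omega)\to1$, the result follows. \qed

\end{document}
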